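\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\E{\operatorname{E}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\Fp{\mathbb{F}_p}
\def\m{\mathbf{m}}
\def\ii{\mathrm{i}}
\def\ee{\mathrm{e}}
\begin{document}

\title{Degrees of Freedom Determine the Capacity of Arbitrary Fading Networks to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Gaussian networks with independently fading links and channel knowledge at all nodes.
The topology, the numbers of antennas, and the message demands are arbitrary.
Under a mild condition on the fading, we show that at every signal to noise ratio $P\geq1$ the capacity region lies between $(\log P-c)^+\cD$ and $(\log P+c)\cD$, where $\cD$ is the degrees of freedom region.
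The constant $c$ is logarithmic in the number of links per antenna and does not otherwise depend on the size of the network.
We also show that $\cD$ is the limit, for large primes $p$, of the normalized capacity region of the linear deterministic network over $\Fp$ with the same topology and random link coefficients.
Both results extend to links of different strengths.
The proof shows that each of the two networks can run any code designed for the other.
\end{abstract}

\section{Introduction}
Most of what is known about multi-source wireless networks is known only at the level of degrees of freedom (DoF).
The two-user interference channel is understood to within one bit \cite{ETW}.
For the $K$-user interference channel \cite{CJ08}, $X$ networks \cite{CJ09}, and multi-hop networks, the typical result has the form
\begin{equation*}
C_\Sigma(P)=d_\Sigma\log P+o(\log P),
\end{equation*}
where $C_\Sigma$ is the sum capacity and $P$ is the signal to noise ratio (SNR).
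For example, Jeon, Chung, and Jafar \cite{JCJ} showed that $K$ source--destination pairs obtain $d_\Sigma=K$ with $K(K-1)$ relays, and Shomorony and Avestimehr \cite{SA} showed that $K$ relays suffice.

Two general questions lie behind this line of work.
The first is the size of the $o(\log P)$ term.
Cadambe and Jafar \cite{CJ08} asked whether it is bounded for all networks, and considered this unlikely already for three interfering users.
Under ergodic fading, bounded gaps have been found for particular networks with symmetric fading laws.
These include the interference channel \cite{NGJV}, two-user two-hop networks \cite{JWG}, and layered networks with one destination \cite{NNW}.

The second question is whether finite-field models describe Gaussian networks correctly.
The linear deterministic model of Avestimehr, Diggavi, and Tse \cite{ADT} does so for the two-user interference channel \cite{BT}, and further parallels are drawn in \cite{JCJ,JC,KJ}.
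For fixed gains, however, it can be wrong even about the DoF \cite{ADT,AK}.
The discrete superposition model \cite{AK} is accurate for interference networks and single-source networks, but it retains the complex gains and is not linear over a finite field.

In this paper we answer both questions for ergodic fading networks of any topology. Our contributions are as follows.
\begin{itemize}
\item We show that the DoF region $\cD$ always exists as a limit, and that the capacity region satisfies
\begin{equation*}
(\log P-c)^+\cD\subseteq\cC(P)\subseteq(\log P+c)\cD
\end{equation*}
for all $P\geq1$ (Theorem \ref{th:main}).
In particular, $|C_\Sigma(P)-d_\Sigma\log P|\leq c\,d_\Sigma$.
For unit-variance Rayleigh fading with at most $\Delta$ links per antenna, $c<2.84+2\log(\Delta(\Delta+1))$.
Hence every DoF inner or outer bound for this model, however it was proved, holds at finite SNR up to a constant.
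\item We show that $\cD$ is the large-$p$ limit of the normalized capacity region of the linear deterministic network over $\Fp$, provided that each link is given a uniformly random coefficient.
So $\cD$ does not depend on the fading law.
For links of unequal strengths, this identifies the generalized DoF region of every network (Corollary \ref{cor:gdof}).
\end{itemize}
The proofs do not require $\cD$ to be known, and they cover nonlinear codes, cycles, and feedback.

The closest predecessor of our achievability proof is computation alignment \cite{NNW}, which creates integer channels from Rayleigh fading and applies compute-and-forward \cite{NG}.
Approximating fading gains by the conjugates of an algebraic integer was proposed in \cite{LCL}.
Our construction of such integers adapts the rounding argument of Fekete and Szeg\H{o} \cite{FS}; see \cite{Smith} for deeper results of this type.
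The polynomial symbol extension comes from \cite{CJ08,SA}.
We also use linear hashing of sums \cite{KM}, the uniformity of random bin indices \cite{YAG}, and the parallel copies of a code used in network equivalence \cite{KEM}.
The main new step is the converse, in which a finite-field network reproduces a Gaussian network, including its noise, at a cost of $\log P+O(1)$ bits per level.

\section{System Model}
Logarithms are to the base two, $x^+=\max\{x,0\}$, and $\ii=\sqrt{-1}$.
We write $H$ for entropy and $\mathsf{h}$ for differential entropy.
Distances between probability laws are in total variation unless stated otherwise.
Limits of regions are in Hausdorff distance, and $p$ is always a prime.

\subsection{Gaussian Networks}
A network has finitely many nodes, each with finitely many transmit and receive antennas.
A link $e=(i,j)$ joins transmit antenna $i$ to receive antenna $j$ and has a strength $n_e\in\{1,\dots,L\}$.
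The set of links $\cE$ is arbitrary.
Each antenna belongs to at least one and at most $\Delta$ links.
For $P\geq 1$, antenna $j$ receives
\begin{equation}
y_j[t]=\sum_{e=(i,j)}P^{n_e/2}h_e[t]x_i[t]+z_j[t],
\label{eq:channel}
\end{equation}
where the $z_j[t]$ are independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$.
The coefficients $h_e[t]$ are independent across links and i.i.d.\ over time.
We assume that, for some finite $\kappa$ and all $e$,
\begin{equation}
\E|h_e|^2\leq1,\qquad \inf_{a\in\mathbb{C}}\E\log|h_e-a|^2\geq-\kappa.
\label{eq:fading}
\end{equation}
The second condition holds for every law with a bounded density, such as Rician fading.
For a circularly symmetric law the infimum is $\E\log|h_e|^2$ by Jensen's formula.
Thus $\kappa=0$ for uniform phase fading and $\kappa<0.84$ for Rayleigh fading.

There are $K$ independent uniform messages.
Each is known to some set of nodes and is demanded by a nonempty set of other nodes.
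In a code of length $T$, the input $x_i[t]$ is a function of the messages of its node, the outputs of that node before time $t$, and all coefficients up to time $t$.
We require $\sum_t|x_i[t]|^2\leq T$ for all values of the arguments.
The decoders also know the coefficients.
For $L=1$ this is the usual model with power $P$ per antenna.

\subsection{Finite-Field Networks}
Let $\alpha=(\alpha_e)$ be elements of a commutative ring.
For inputs $x_{i,1},\dots,x_{i,L}$ from that ring, define
\begin{equation}
G_\alpha(x)_{j,l}=\sum_{e=(i,j):\,n_e\geq l}\alpha_e\,x_{i,n_e+1-l},\quad 1\leq l\leq L.
\label{eq:G}
\end{equation}
Level $1$ is the most significant at a transmitter and the least significant at a receiver.
The \emph{$\Fp$ network} has the same nodes, links, and messages as the Gaussian network.
Its output is $G_{g[t]}(x[t])$, where the $g_e[t]$ are i.i.d.\ uniform on $\Fp$ and are known to all nodes at time $t$.
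This is the shift model of \cite{ADT} with a random multiplier on each link.

\subsection{Capacity and Degrees of Freedom}
A capacity region is the closure of the set of rate tuples achievable with vanishing average error probability.
We denote it by $\cC(P)$ for the Gaussian network and by $\cC_p$ for the $\Fp$ network.
We set $\cD_p=\cC_p/\log p$, which is contained in $[0,L|\cE|]^K$.
The DoF region is $\lim_{P\to\infty}\cC(P)/\log P$, whose existence will be proved.
Throughout the paper,
\begin{equation}
c=\kappa+2\log\big(2L\Delta(\Delta+1)\big).
\label{eq:c}
\end{equation}

\section{Symbol Extension over Number Rings}

\subsection{Polynomial Networks}
The following standard lemma applies to all networks in this paper.

\begin{lemma}\label{lem:outer}
Suppose a scheme of length $T$, which may use common and private randomness, obeys the input constraints.
Suppose it carries $N$ independent instances of each message $k$, each uniform on $M_k$ values.
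If every instance is decoded at each of its destinations with error probability at most $\epsilon$, then the rates $\frac NT((1-\epsilon)\log M_k-1)^+$ are in the capacity region.
\end{lemma}
\begin{IEEEproof}
By independence and Fano's inequality, the mutual information between the $N$ instances and their estimates at any destination is at least $N((1-\epsilon)\log M_k-1)$.
Repeat the scheme with fresh randomness, and encode each message with an independent outer codebook having i.i.d.\ uniform entries.
The repetitions are then i.i.d., so joint typicality decoding achieves these mutual informations.
Finally, fix the codebooks and all randomness at values for which the error is no larger than its average.
\end{IEEEproof}

We will use the following consequence.
Suppose one network can reproduce $N$ parallel uses of another in $(1+o(1))N/r$ slots, with error probability tending to zero uniformly in the inputs.
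Then its capacity region contains $r$ times that of the other.
Indeed, it can run $N$ copies of any fixed code, one time step after another, and Lemma \ref{lem:outer} applies.

Let $X=(X_e)$ be indeterminates, let $\m=(m_e)$ be positive integers, and put $|\m|=\prod_em_e$.
In the \emph{polynomial network} of order $\m$, each input $x_{i,l}$ is a polynomial over $\Fp$ of degree less than $m_e$ in each $X_e$, and the output is $G_X(x)$.
Let $\cQ_p(\m)$ be its capacity region.

\begin{lemma}\label{lem:poly}
For fixed $\m$ and $p\to\infty$,
\begin{equation*}
(|\m|-o(1))\,\cC_p\subseteq\cQ_p(\m)\subseteq(|\m+\mathbf{1}|+o(1))\,\cC_p.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Among $N$ uses of the $\Fp$ network, with probability tending to one, each $g\in\Fp^\cE$ occurs $(1+o(1))Np^{-|\cE|}$ times.

Partition $\Fp^\cE$ into $\prod_e\lceil p/m_e\rceil$ product sets with sides of size at most $m_e$.
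Given one input for each point of such a set, the transmitters send the interpolating polynomials and the receivers evaluate their outputs.
One polynomial use therefore reproduces one use of the $\Fp$ network at every point of the set.
Drawing the coefficients from common randomness gives the first inclusion.

Next choose $\prod_e\lfloor p/(m_e+1)\rfloor$ disjoint product sets with sides of size $m_e+1$.
Using one slot for each point $g$ of such a set, the transmitters send the values of their polynomials at $g$.
The receivers obtain the values of $G_X(x)$, which has degree at most $m_e$ in $X_e$, and interpolate.
This gives the second inclusion.
\end{IEEEproof}

\subsection{Algebraic Approximation of Fading}

\begin{lemma}\label{lem:ring}
Let $q>0$ satisfy $\log q^2>\kappa$, and let $\eta>0$ and $m_0\geq2$.
There are monic polynomials $f_e$ over $\mathbb{Z}[\ii]$, with simple roots and degrees $m_e\geq m_0$, such that
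\begin{equation*}
\cO=\mathbb{Z}[\ii][X]/(f_e(X_e):e\in\cE)
\end{equation*}
is an integral domain, and a uniformly chosen root $a_e$ of $f_e$ can be coupled with $h_e$ so that $\E|h_e-a_e/q|^2\leq\eta^2$.
\end{lemma}
\begin{IEEEproof}
We treat the links one at a time.
Put $Z=qh_e$ and $\delta=(\log q^2-\kappa)/2>0$.
For every $a$, the variable $\log|Z-a|$ is integrable with mean at least $\delta$.

\emph{Step 1: rational roots.}
Let $Z_1,\dots,Z_n$ be i.i.d.\ copies of $Z$ and let $\psi(z)=\prod_\nu(z-Z_\nu)$.
Call $Z_\nu$ good if all other roots are farther than $2^{-\delta n/4}$ from it and $|\psi'(Z_\nu)|>2^{3\delta n/4}$.
Condition on $Z_1=a$.
Integrability gives $n\Pr(|Z-a|\leq2^{-\delta n/4})\to0$, and the law of large numbers gives $\frac1n\log|\psi'(a)|\to\E\log|Z-a|\geq\delta$.
By dominated convergence, the expected fraction of bad roots tends to zero.

The empirical law of the roots converges almost surely to the law of $Z$, both weakly and in second moment, and hence in quadratic Wasserstein distance.
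Fix a large $n$ and a realization for which this distance and the bad fraction are small.
Goodness is an open condition, so we may move the roots slightly into $\mathbb{Q}(\ii)$.
On the circle of radius $r=2^{-\delta n/2}$ about a good root, for large $n$,
\begin{equation}
|\psi|\geq r\,2^{3\delta n/4}(1-2^{-\delta n/4})^n\geq2.
\label{eq:circle}
\end{equation}

\emph{Step 2: integer coefficients.}
Let $F$ be the number field generated by $\ii$ and one root of each polynomial already constructed.
Let $\ell$ be a prime unramified in $F$.
There is a constant $C$ such that every polynomial $\rho$ of degree less than $n$, with coefficients of modulus at most $\ell^2$, satisfies $|\rho|\leq C|\psi|$ on the set $\{|\psi|\geq2\}$.
Fix an integer $k\geq1$ with $2^k>2C$.

The $nk$ coefficients of $\psi^M$ that follow the leading one are polynomials in $M$ over $\mathbb{Q}(\ii)$ with zero constant term.
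They therefore lie in $\ell^2\mathbb{Z}[\ii]$ for a suitably divisible $M>\max\{k,m_0\}$.
The polynomials $z^\nu\psi^\mu$ with $0\leq\nu<n$ and $0\leq\mu<M-k$ are monic, with one of each degree below $n(M-k)$.
Adjusting the remaining coefficients in decreasing order of degree, we find polynomials $\rho_\mu$ as above such that
\begin{equation*}
f_e=\psi^M+\sum_{\mu=0}^{M-k-1}\rho_\mu\psi^\mu
\end{equation*}
has coefficients in $\mathbb{Z}[\ii]$ and is congruent to $z^{nM}+\ell$ modulo $\ell^2$.
By Eisenstein's criterion at a prime above $\ell$, it is irreducible over $F$.
It follows inductively that $\mathbb{Q}(\ii)[X]/(f_e(X_e):e\in\cE)$ is a field.
Since the $f_e$ are monic, $\cO$ is a subring of it.

\emph{Step 3: location of the roots.}
Wherever $|\psi|\geq2$,
\begin{equation*}
|f_e-\psi^M|\leq2C|\psi|^{M-k}<|\psi|^M.
\end{equation*}
Deform $\psi^M$ linearly into $f_e$.
The roots follow continuous paths within $\{|\psi|<2\}$, with $M$ paths starting at each $Z_\nu$.
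By (\ref{eq:circle}), a path from a good root moves less than $r$.

Every path ends within distance $4$ of its start.
To see this, let its endpoints be at distance $D>0$, and project the path and all $Z_\nu$ onto the line through the endpoints.
Projection does not increase distances, and a monic real polynomial of degree $n$ reaches modulus $2(D/4)^n$ on any interval of length $D$, by Chebyshev's theorem.
Hence $2(D/4)^n<2$.

The mean squared displacement of the roots is thus at most $r^2$ plus $16$ times the bad fraction.
Together with Step 1, this gives the required coupling.
\end{IEEEproof}

We now fix notation for such a ring.
Let $\cS$ be the set of tuples $a=(a_e)$ of roots, which we call \emph{labels}.
Put $s=|\cS|=|\m|$ and $b_e=a_e/q$.
The product of the couplings joins the vector $h=(h_e)$ to a uniform label.

For $\gamma>0$ and $u\in\cO$, let $\hat u=(\gamma u(a))_{a\in\cS}$.
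The monomials of degree less than $m_e$ in each $X_e$ form a $\mathbb{Z}[\ii]$-basis of $\cO$.
Their images form a basis of $\mathbb{C}^\cS$, since the evaluation matrix is a Kronecker product of Vandermonde matrices.
So the vectors $\hat u$ form a full lattice.
If $v=G_X(u)$ over $\cO$, then
\begin{equation}
\hat v(a)=q\,G_b(\hat u(a))\quad\text{for every }a\in\cS.
\label{eq:embed}
\end{equation}

Let $V\ni0$ be a fundamental parallelepiped of the lattice and let $\lambda=\log\operatorname{vol}V$.
As $\gamma\to0$, the diameter of $V$ is $O(\gamma)$ and $\lambda\to-\infty$.
For $\xi\in\mathbb{C}^\cS$, let $[\xi]$ be the element $u$ with $\xi-\hat u\in V$.
Given $[\xi]$, the vector $\xi$ lies in a set of volume $2^\lambda$. Hence, for any side information $\omega$,
\begin{equation}
H([\xi]\,|\,\omega)\geq\mathsf{h}(\xi\,|\,\omega)-\lambda.
\label{eq:Hlow}
\end{equation}
If each $\hat v(a)$ can be estimated from $\omega$ with root mean square (rms) error at most $\sigma_a$, then
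\begin{equation}
H(v\,|\,\omega)\leq\sum_{a\in\cS}\log\big(\pi\ee(\sigma_a+O(\gamma))^2\big)-\lambda.
\label{eq:Hup}
\end{equation}
Indeed, for an independent $U$ uniform on $V$ we have $\mathsf{h}(\hat v+U|\omega)=H(v|\omega)+\lambda$, and the Gaussian maximum entropy bound applies.
We have no control over $\lambda$, but it will cancel from every rate.

\subsection{Linear Hashing}
Let $\bar\cO=\cO/p\cO$, a ring with $p^{2s}$ elements.
Each element is uniquely $x'+\ii x''$, where $x',x''$ are polynomials over $\Fp$ of degree less than $m_e$ in each $X_e$.
This has two consequences.
\begin{itemize}
\item[(i)] One use of $G_X$ over $\bar\cO$ gives two uses of the polynomial network of order $\m-\mathbf{1}$, because no reduction modulo the $f_e$ occurs.
\item[(ii)] Two uses of the polynomial network of order $\m$ give one use of $G_X$ over $\bar\cO$, because the receivers can perform the reduction.
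\end{itemize}

Since $\cO$ is a domain, a nonzero $u\in\cO$ divides a nonzero integer, namely the constant term of its minimal polynomial.
So $u$ is a unit in $\bar\cO$ for all large $p$.
A \emph{hash of rate $r$} is a uniformly random matrix $\mathbf{A}\in\bar\cO^{N_A\times N}$ with $N_A=\lfloor Nr/(2s\log p)\rfloor$.

\begin{lemma}\label{lem:hash}
Let $\mathcal{U}\subset\cO$ be finite, and let $p$ be so large that its nonzero differences are units in $\bar\cO$.
Let $(u^N,\omega^N)$ consist of i.i.d.\ copies of $(u,\omega)$ with $u\in\mathcal{U}$, and let $\mathbf{A}$ be an independent hash of rate $r$.
As $N\to\infty$:

(a) if $r<H(u|\omega)$, replacing $\mathbf{A}u^N$ by an independent uniform vector changes the law of $(\mathbf{A},\omega^N,\mathbf{A}u^N)$ by $o(1)$;

(b) if $r>H(u|\omega)$, then $u^N$ can be recovered from $(\mathbf{A},\omega^N,\mathbf{A}u^N)$ with error probability $o(1)$.
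\end{lemma}
\begin{IEEEproof}
The difference of two distinct sequences has a unit entry, so their hashes agree with probability $|\bar\cO|^{-N_A}$.
Put $H=H(u|\omega)$, and call $u^N$ typical if its probability given $\omega^N$ lies between $2^{-N(H+\delta)}$ and $2^{-N(H-\delta)}$.
Atypical sequences have total probability $o(1)$.

For (a), restrict to typical sequences.
The collision probability and the Cauchy--Schwarz inequality bound the mean $\ell_1$ distance of the hash law from the uniform measure of the same mass by $2^{N(r-H+\delta)/2}$.
For (b), there are at most $2^{N(H+\delta)}$ typical sequences, and a union bound applies.
In both cases take $0<\delta<|r-H|$.
\end{IEEEproof}

\section{Achievability for General Networks}
In this section, the Gaussian network reproduces the $\Fp$ network.
For a given $P$, the parameters are chosen in the order $q,m_0,\eta,\cO,\gamma,p,N$.

\subsection{Computation over the Fading Channel}

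\subsubsection{Channel grouping}
In each slot, the nodes use common randomness to draw a label from its conditional law given $h[t]$.
The $\nu$-th occurrences of the $s$ labels form the $\nu$-th \emph{extended symbol}, whose inputs and outputs are vectors in $\mathbb{C}^\cS$.
The coefficients and noises of different extended symbols are i.i.d.
With probability tending to one, $N$ extended symbols are completed within $(1+o(1))Ns$ slots.
The antennas are silent in the other slots.

\subsubsection{Transmission scheme}
Let $\xi$ have independent coordinates, uniform on the disc of radius $\sqrt P/L-\operatorname{diam}V$ about zero.
Let the $u_{i,l}$ be independent copies of $[\xi]$, so that $|\hat u_{i,l}(a)|\leq\sqrt P/L$.
In an extended symbol, antenna $i$ sends
\begin{equation}
x_i=\sum_{l=1}^LP^{-l/2}\hat u_{i,l}.
\label{eq:super}
\end{equation}
Every coordinate has modulus at most one, so the power constraint holds.
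The receivers will decode $v=G_X(u)$ from level $L$ downward.

\subsection{Achievable Rates}

\begin{lemma}\label{lem:ach}
If $\log q^2-\kappa$, $\eta$, and $\gamma$ are small enough, then for all $j$ and $l$,
\begin{equation*}
H([\xi])-H(v_{j,l}\,|\,y_j,v_{j,l+1},\dots,v_{j,L})>s(\log P-c).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Estimate $\hat v_{j,l}$ by
\begin{equation*}
qP^{-(l-1)/2}y_j-\sum_{l'>l}P^{(l'-l)/2}\hat v_{j,l'}.
\end{equation*}
Put $l_e=n_e+1-l$.
By (\ref{eq:channel}), (\ref{eq:embed}), and (\ref{eq:super}), the error divided by $q$ is, coordinate by coordinate,
\begin{multline*}
P^{-(l-1)/2}z_j+\sum_{e=(i,j)}\sum_{l'>l_e}P^{(l_e-l')/2}h_e\hat u_{i,l'}\\
+\sum_{e=(i,j)}\sum_{l'\leq l_e}P^{(l_e-l')/2}(h_e-b_e)\hat u_{i,l'},
\end{multline*}
where $1\leq l'\leq L$.
At a uniformly chosen label, the three terms have rms values at most $1$, $\Delta$, and $\Delta P^{L/2}\eta$.
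By (\ref{eq:Hup}) and concavity, the conditional entropy is at most
\begin{equation*}
s\log\big(\pi\ee q^2(1+\Delta+\Delta P^{L/2}\eta+O(\gamma))^2\big)-\lambda.
\end{equation*}
By (\ref{eq:Hlow}), $H([\xi])\geq s\log(\pi P/L^2)-\lambda-O(\gamma)$.
The claim follows because $\kappa+\log(\ee L^2(\Delta+1)^2)<c$.
\end{IEEEproof}

\begin{theorem}\label{th:ach}
Suppose $\log P>c$ and $0<\epsilon<1$.
Then $(1-\epsilon)(\log P-c)\cD_p\subseteq\cC(P)$ for all sufficiently large $p$.
\end{theorem}
\begin{IEEEproof}
The variables $u_{i,l}$ and $v_{j,l}$ take finitely many values, so Lemma \ref{lem:hash} applies for all large $p$.
Put $r_B=s(\log P-c)$.
By Lemma \ref{lem:ach}, we can choose $r_A$ larger than all the conditional entropies there, with $r_A+r_B<H([\xi])$.
The nodes share independent hashes $\mathbf{A}$ and $\mathbf{B}$ of these rates, and independent uniform vectors $\theta_{i,l}\in\bar\cO^{N_A}$ and $\theta'_{i,l}\in\bar\cO^{N_B}$.

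Let $\bar x_{i,l}\in\bar\cO^{N_B}$ be arbitrary inputs.
Antenna $i$ draws $u_{i,l}^N$ from the i.i.d.\ law of $[\xi]$ conditioned on
\begin{equation*}
\mathbf{A}u_{i,l}^N=\theta_{i,l},\qquad \mathbf{B}u_{i,l}^N=\bar x_{i,l}+\theta'_{i,l},
\end{equation*}
and we count an error if this is impossible.
It then sends (\ref{eq:super}) in $N$ extended symbols.

Apply Lemma \ref{lem:hash}(a) to the stacked hash, for each $(i,l)$.
The experiment is within $o(1)$, uniformly in $\bar x$, of one in which the $u_{i,l}^N$ are independent i.i.d.\ sequences, independent of $\mathbf{A}$ and $\mathbf{B}$.
By linearity, receiver $j$ knows $\mathbf{A}v_{j,l}^N=G_X(\theta)_{j,l}$.
By Lemma \ref{lem:hash}(b), it recovers $v_{j,L}^N,\dots,v_{j,1}^N$ in turn with error probability $o(1)$.
It then computes
\begin{equation*}
\mathbf{B}v_{j,l}^N-G_X(\theta')_{j,l}=G_X(\bar x)_{j,l}.
\end{equation*}

By (i), $(1+o(1))Ns$ slots thus give $2N_B\sim N(\log P-c)/\log p$ uses of the polynomial network of order $\m-\mathbf{1}$. Hence
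\begin{equation*}
\frac{\log P-c}{s\log p}\,\cQ_p(\m-\mathbf{1})\subseteq\cC(P).
\end{equation*}
For large $m_0$ we have $|\m-\mathbf{1}|/s>1-\epsilon$, and Lemma \ref{lem:poly} finishes the proof.
\end{IEEEproof}

\section{Converse for General Networks}
In this section, the $\Fp$ network runs an arbitrary Gaussian code.
Fix $P\geq1$, a tuple $\mathbf{R}\in\cC(P)$, and a small $\epsilon>0$.
Choose a code of length $T\geq1/\epsilon$ with error probability at most $\epsilon$ and $\log M_k\geq T(R_k-\epsilon)$.
Its inputs always satisfy $|x_i[t]|\leq\sqrt T$.
The remaining parameters are chosen in the order $q,m_0,\eta,\cO,\Gamma,\gamma,p,N$, where $\Gamma$ is a truncation level.

\subsection{Simulation of the Gaussian Network}
We first let a genie evaluate $G_X$ over $\cO$.
The Gaussian noise is produced mostly by common randomness and partly at the transmitters.
The second part is what will limit the rate needed to replace the genie.

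\subsubsection{Noise splitting}
For any antenna $i$, let $\beta_i(a)$ be the sum of $|b_e|^2$ over its links.
By (\ref{eq:fading}) and Lemma \ref{lem:ring},
\begin{equation}
\frac1s\sum_{a}\beta_i(a)\leq\Delta_\eta\triangleq\Delta(1+\eta)^2.
\label{eq:beta}
\end{equation}
For a transmit antenna, put $\tau_i(a)=1/(2\Delta(1+\beta_i(a)))\leq1/2$.
Let $\mathbf{\Sigma}(a)$ be the covariance of the vector with entries $\sum_{e=(i,j)}b_ew_{i,n_e}$, indexed by $j$, when the $w_{i,l}$ are independent $\mathcal{CN}(0,\tau_i(a))$.
For any vector $\phi$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\phi^\dagger\mathbf{\Sigma}(a)\phi\leq\sum_i\tau_i(a)\beta_i(a)\sum_{j:(i,j)\in\cE}|\phi_j|^2\leq\tfrac12\|\phi\|^2.
\end{equation*}
Hence $\mathbf{I}-\mathbf{\Sigma}(a)\succeq\mathbf{I}/2$.

\subsubsection{Simulation scheme}
A \emph{run} executes $s$ copies of the code with independent messages.
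Each of its $T$ steps has three parts.

First, common randomness assigns the labels to the copies by a fresh uniform bijection.
It also draws the coefficients $h$ of each copy from their conditional law given its label.
The copies compute their inputs, which form vectors $x_i\in\mathbb{C}^\cS$ indexed by label.

Second, antenna $i$ draws independent variables $w_{i,l}(a)$, for $1\leq l\leq L$ and $a\in\cS$, from $\mathcal{CN}(0,\tau_i(a))$ conditioned on modulus at most $\Gamma$.
It sets $w_{i,0}=-x_i$ and
\begin{equation*}
\xi_{i,l}=w_{i,l}-\sqrt P\,w_{i,l-1},\qquad u_{i,l}=[\xi_{i,l}].
\end{equation*}
These layers telescope: for $1\leq n\leq L$,
\begin{equation}
\sum_{l=1}^nP^{(n-l)/2}\xi_{i,l}=P^{n/2}x_i+w_{i,n}.
\label{eq:tele}
\end{equation}

Third, the genie gives each receiver its part of $v=G_X(u)$.
The copy with label $a$ is given the output
\begin{equation}
y_j(a)=\frac1q\sum_{l=1}^LP^{(l-1)/2}\hat v_{j,l}(a)+z'_j(a),
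\label{eq:simout}
\end{equation}
where $z'(a)\sim\mathcal{CN}(0,\mathbf{I}-\mathbf{\Sigma}(a))$ is fresh common randomness.

\subsubsection{Random delay}
A code may concentrate its power in a few steps.
To spread it, let $J=\lceil1/\epsilon\rceil$.
A \emph{frame} has $(J+1)T$ steps and contains $J$ consecutive independent runs, which begin after a common random delay uniform on $\{0,\dots,T-1\}$.
In the remaining steps we use $x_i=0$.
A fixed step of the frame is the $t$-th step of a run with probability at most $1/T$, for each $t$.
The power constraint therefore gives, at every step of the frame,
\begin{equation}
\frac1s\sum_a\E|x_i(a)|^2\leq1.
\label{eq:power}
\end{equation}

The next two lemmas bound the error and the cost of the simulation.

\begin{lemma}\label{lem:err}
If $\eta$ is small, $\Gamma$ is large, and $\gamma$ is small, then every copy has error probability at most $2\epsilon$.
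\end{lemma}
\begin{IEEEproof}
By Pinsker's inequality, shifting a complex Gaussian vector of covariance at least $\mathbf{I}/2$ by $\phi$ changes its law by at most $\|\phi\|$.
Fix a copy and a step.
Condition on the messages, the whole past of the run, and the current labels and coefficients.

Replacing $\hat u$ by $\xi$ in the formula (\ref{eq:embed}) for $\hat v$ shifts (\ref{eq:simout}) by $O(\gamma)$ for every value of $w$.
It thus changes the output law by $O(\gamma)$.
Removing the truncation then changes it by an amount that vanishes as $\Gamma\to\infty$.
Both bounds are uniform in the conditioning.
By (\ref{eq:tele}), the output has now become
\begin{equation*}
\sum_{e=(i,j)}P^{n_e/2}b_ex_i(a)+\sum_{e=(i,j)}b_ew_{i,n_e}(a)+z'_j(a).
\end{equation*}
The last two terms together are exactly $\mathcal{CN}(0,\mathbf{I})$ across the receive antennas.
Replacing $b_e$ by $h_e$ in the first term costs at most $P^{L/2}\sqrt T\sum_e|h_e-b_e|$, whose mean is at most $P^{L/2}\sqrt T|\cE|\eta$.

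The coefficients of the copy have the true fading law and are independent of the past and of the messages.
We can therefore couple the copy, step by step, with an execution over (\ref{eq:channel}).
The two differ with probability at most $T$ times the sum of the three bounds, which can be made less than $\epsilon$.
\end{IEEEproof}

\begin{lemma}\label{lem:cost}
If $\log q^2-\kappa$ and $\eta$ are small, $\Gamma$ is large, and $\gamma$ is small, then there is an $r_A>0$ such that, at every step of a frame and for all $i,j,l$,
\begin{align*}
H(u_{i,l}\,|\,x_i,u_{i,1},\dots,u_{i,l-1})&>r_A,\\
H(v_{j,l})&<r_A+s(\log P+c+\epsilon).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Condition further on $w_{i,1},\dots,w_{i,l-1}$.
By (\ref{eq:Hlow}), the first entropy is at least $\mathsf{h}(w_{i,l})-\lambda$.
As $\Gamma\to\infty$, $\mathsf{h}(w_{i,l})$ tends to $\sum_a\log(\pi\ee\tau_i(a))$.
By (\ref{eq:beta}) and Jensen's inequality, the first claim holds for large $\Gamma$ with
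\begin{equation*}
r_A=s\log\frac{\pi\ee}{2\Delta(1+\Delta_\eta)}-\lambda-\frac{s\epsilon}{2}.
\end{equation*}
This is positive for small $\gamma$.

The variables $w_{i,l}(a)$ with $l\geq1$ are independent of each other and of $x_i$, with mean zero and variance at most $1/2$.
Hence $\E|\xi_{i,l}(a)|^2\leq P(1+\E|x_i(a)|^2)$.
Put
\begin{equation*}
\Pi_j(a)=P\sum_{e=(i,j)}\big(1+\E|x_i(a)|^2\big)\geq1.
\end{equation*}
By (\ref{eq:power}), its average over $a$ is at most $2\Delta P$.
By (\ref{eq:embed}) and the Cauchy--Schwarz inequality, the rms value $\sigma_a$ of $\hat v_{j,l}(a)$ is at most $q\sqrt{\beta_j(a)\Pi_j(a)}+O(\gamma)$.
For small $\gamma$, it follows that
\begin{equation*}
(\sigma_a+O(\gamma))^2\leq q^2(1+\beta_j(a))\Pi_j(a).
\end{equation*}
Insert this in (\ref{eq:Hup}) and apply Jensen's inequality to the two factors separately:
\begin{equation*}
H(v_{j,l})\leq s\log\big(\pi\ee q^2(1+\Delta_\eta)\,2\Delta P\big)-\lambda.
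\end{equation*}
Thus $(H(v_{j,l})-r_A)/s$ is at most
\begin{equation*}
\log P+\log q^2+2\log(2\Delta(1+\Delta_\eta))+\epsilon/2,
\end{equation*}
and the second claim follows from (\ref{eq:c}).
\end{IEEEproof}

\subsection{Capacity of General Networks}

\begin{theorem}\label{th:conv}
Suppose $P\geq1$ and $\mathbf{R}\in\cC(P)$.
Then the distance from $\mathbf{R}/(\log P+c)$ to $\cD_p$ tends to zero as $p\to\infty$.
\end{theorem}
\begin{IEEEproof}
Since $x_i$ and $w_{i,l}$ are bounded, all $u_{i,l}$ and $v_{j,l}$ lie in a fixed finite set.
So Lemma \ref{lem:hash} applies for all large $p$.
Execute $N$ independent frames in parallel, with the genie.
At each step, draw fresh common hashes $\mathbf{A}$ and $\mathbf{B}$ of rates $r_A$ and $r_B=s(\log P+c+\epsilon)$, and put $\theta_{i,l}=\mathbf{A}u_{i,l}^N$.
Call this the ideal experiment.
We modify it twice.

First, we make $\theta$ known to all nodes.
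Given everything generated earlier, the law of $(u_{i,1},\dots,u_{i,L})$ depends only on $x_i$, and the $w_{i,l}$ are not used again.
So in the ideal experiment antenna $i$ may equivalently proceed as follows, for $l=1,\dots,L$.
It draws $\theta_{i,l}$ from its conditional law given $(\mathbf{A},x_i^N,u_{i,1}^N,\dots,u_{i,l-1}^N)$.
It then draws $u_{i,l}^N$ from its conditional law given these variables and $\theta_{i,l}$.

Replace the first draw by a uniform vector taken from common randomness.
Keep the second draw, which is local to the antenna, and count an error if it is undefined.
The distance between the two experiments is at most the sum, over all replaced draws, of the mean distance between the old and new conditional laws, where the means are taken in the ideal experiment.
There the frames are i.i.d., so each term is $o(1)$ by Lemmas \ref{lem:hash}(a) and \ref{lem:cost}.
The number of terms does not depend on $N$.

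Second, we remove the genie.
At each step, the antennas send $\mathbf{B}u_{i,l}^N$ through $G_X$ over $\bar\cO$.
By (ii), this takes $2N_B$ uses of the polynomial network of order $\m$.
Receiver $j$ obtains $\mathbf{B}v_{j,l}^N$, and it computes $\mathbf{A}v_{j,l}^N=G_X(\theta)_{j,l}$ from common randomness.
By Lemmas \ref{lem:hash}(b) and \ref{lem:cost}, these determine $v_{j,l}^N$ with error probability $o(1)$ in the ideal experiment, and hence also after the first modification.

We now have a scheme for the polynomial network of length
\begin{equation*}
2N_B(J+1)T\leq N(J+1)T\,\frac{\log P+c+\epsilon}{\log p}.
\end{equation*}
It carries $NJs$ instances of each message.
By Lemma \ref{lem:err}, each has error probability at most $3\epsilon$ for large $N$.
Lemma \ref{lem:outer} shows that $\cQ_p(\m)$ contains the tuple with entries
\begin{equation*}
s\log p\cdot\frac{(R_k-O(\epsilon))^+}{\log P+c},
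\end{equation*}
where the implied constant depends only on $\mathbf{R}$.
For large $m_0$ we have $|\m+\mathbf{1}|/s<1+\epsilon$.
By Lemma \ref{lem:poly}, $\mathbf{R}/(\log P+c)$ is then within $O(\epsilon)$ of $\cD_p$ for all large $p$.
Since $\epsilon$ was arbitrary, the theorem follows.
\end{IEEEproof}

Combining the two simulations gives the main result.

\begin{theorem}\label{th:main}
For every network, the limit $\cD=\lim_{p\to\infty}\cD_p$ exists.
For all fading laws satisfying (\ref{eq:fading}) and all $P\geq1$,
\begin{equation*}
(\log P-c)^+\cD\subseteq\cC(P)\subseteq(\log P+c)\cD,
\end{equation*}
where $c=\kappa+2\log(2L\Delta(\Delta+1))$.
In particular, the DoF region exists and equals $\cD$.
\end{theorem}
\begin{IEEEproof}
Let $\cD^-$ be the set of points whose distance to $\cD_p$ tends to zero.
Let $\cD^+$ be the set of points for which this holds along some subsequence of primes.
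Both sets are closed, and $\cD^-\subseteq\cD^+$.
Since $\cC(P)$ is closed, Theorems \ref{th:ach} and \ref{th:conv} give
\begin{equation*}
(\log P-c)^+\cD^+\subseteq\cC(P)\subseteq(\log P+c)\cD^-.
\end{equation*}
Dividing by $\log P$ and letting $P\to\infty$ shows that $\cD^+\subseteq\cD^-$.
The regions $\cD_p$ lie in a fixed compact set, so they converge to this common set.
\end{IEEEproof}

The next corollary removes the restriction to integer strengths at the level of generalized DoF.
Write $\cD(\mathbf{n})$ for the region of Theorem \ref{th:main} with strengths $\mathbf{n}=(n_e)$.

\begin{corollary}\label{cor:gdof}
Suppose $n_e$ in (\ref{eq:channel}) is replaced by any real number $\alpha_e>0$.
Then $\lim_{P\to\infty}\cC(P)/\log P$ exists.
It equals the limit of $\cD(\mathbf{n})/M$ along any sequence of integers $M\to\infty$ and integer vectors $\mathbf{n}$ for which $\delta=\max_e|M\alpha_e-n_e|\to0$.
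\end{corollary}
\begin{IEEEproof}
Such sequences exist by Dirichlet's approximation theorem.
Put $\rho=\max_e\alpha_e/n_e$.
Then $M\rho=1+O(\delta)$ and $0\leq\rho n_e-\alpha_e=O(\delta/M)$.
The network has the form (\ref{eq:channel}) with SNR $P^\rho$, strengths $\mathbf{n}$, and coefficients $P^{-(\rho n_e-\alpha_e)/2}h_e$.
These satisfy (\ref{eq:fading}) with $\kappa$ increased by $O(\delta/M)\log P$.
By Theorem \ref{th:main}, $\cC(P)/\log P$ lies between the regions $(1\mp O(\delta)\mp o(1))\cD(\mathbf{n})/M$ as $P\to\infty$.
The regions $\cD(\mathbf{n})/M$ are uniformly bounded.
Letting $\delta\to0$ shows that both families are Cauchy and have the same limit.
\end{IEEEproof}

\begin{remark}
The dependence of $c$ on $\kappa$ and $\Delta$ is necessary.
A single link with uniform phase and $|h|^2=2^{-\kappa}$ has capacity $\log(1+2^{-\kappa}P)$.
A transmitter with $\Delta$ antennas and unit-modulus links to one receive antenna has capacity $\log(1+\Delta^2P)$.
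Both have one DoF.
\end{remark}

\begin{remark}
Since $\cD$ is defined without reference to fading, a DoF result for one law satisfying (\ref{eq:fading}) gives a constant-gap result for all of them.
For instance, \cite{CJ08} now implies that the sum capacity of the $K$-user interference channel is within $Kc/2$ bits of $\frac K2\log P$, with $\Delta=K$ and $L=1$.
This includes Rician fading, which lacks the symmetry used in \cite{NGJV}.
The theorem also explains the agreement between Gaussian DoF and finite-field rates that was observed for particular networks in \cite{JCJ}.
\end{remark}

\begin{remark}
Theorem \ref{th:main} reduces the Gaussian problem to a noiseless one, but it does not give a formula for $\cD$.
The constant depends on $L$ and $\kappa$, so it is not uniform over arbitrary path losses.
The proof uses independent fading, global channel knowledge, and very long blocks, and it makes no claim about channels with fixed coefficients.
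\end{remark}

\begin{thebibliography}{99}
\bibitem{ETW} R. Etkin, D. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{CJ08} V. R. Cadambe and S. A. Jafar, ``Interference alignment and spatial degrees of freedom for the $K$ user interference channel,'' arXiv:0707.0323; journal version in \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{CJ09} V. R. Cadambe and S. A. Jafar, ``Interference alignment and the degrees of freedom of wireless $X$ networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{JCJ} S.-W. Jeon, S.-Y. Chung, and S. A. Jafar, ``Degrees of freedom of multi-source relay networks,'' arXiv preprint, Oct. 2009.
\bibitem{SA} I. Shomorony and A. S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
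\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M. Gastpar, ``Approximate ergodic capacity of a class of fading 2-user 2-hop networks,'' arXiv:1210.2182.
\bibitem{NNW} U. Niesen, B. Nazer, and P. Whiting, ``Computation alignment: Capacity approximation without noise accumulation,'' arXiv:1108.6312.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{BT} G. Bresler and D. Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.
\bibitem{JC} S.-W. Jeon and S.-Y. Chung, ``Capacity of a class of linear binary field multisource relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
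\bibitem{KJ} S. R. Krishnamurthy and S. A. Jafar, ``On the capacity of the finite field counterparts of wireless interference networks,'' arXiv:1304.7745.
\bibitem{AK} M. Anand and P. R. Kumar, ``A digital interface for Gaussian relay and interference networks: Lifting codes from the discrete superposition model,'' arXiv:1005.0167.
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{LCL} S. Lyu, A. Campello, and C. Ling, ``Ring compute-and-forward over block-fading channels,'' arXiv:1805.02073.
\bibitem{FS} M. Fekete and G. Szeg\H{o}, ``On algebraic equations with integral coefficients whose roots belong to a given point set,'' \emph{Math. Z.}, vol. 63, 1955.
\bibitem{Smith} A. Smith, ``Algebraic integers with conjugates in a prescribed distribution,'' \emph{Ann. of Math.}, vol. 200, 2024.
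\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{KEM} R. Koetter, M. Effros, and M. M\'edard, ``A theory of network equivalence, Parts I and II,'' arXiv:1007.1033.
\end{thebibliography}

\end{document}
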